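\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\PP}{\mathrm P}
\newcommand{\n}{\mathbf n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\sO}{\mathscr O}
\newcommand{\sK}{\mathscr K}
\newcommand{\sB}{\mathscr B}
\DeclareMathOperator{\ad}{ad}

\title[Mixing for the Landau--Lifshitz--Bloch equation]
{Uniqueness and mixing of invariant measures of the Landau--Lifshitz--Bloch equation with degenerate noise in unbounded domains}
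\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the stochastic Landau--Lifshitz--Bloch equation on $\R^d$, $d=1,2$, with smooth multiplicative and additive noise. We prove that the invariant measure is unique at every noise intensity under a local asymmetry condition on the noise. The condition is generic, and it can be met by one Brownian motion acting in an arbitrarily small ball. For analytic coefficients it says exactly that the noise has no symmetry. The laws of solutions converge in $H^1$ at the rate $e^{-ct}$ for $d=1$ and $e^{-ct/\log t}$ for $d=2$, and the invariant measure depends continuously on the intensity. The proof combines an analysis of the Lie algebra of the equation, a Carleman estimate for systems which are rough in time, and a coupling that leaves the far field to the damping.
\end{abstract}
\maketitle

\section{Introduction}

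At high temperatures the length of the magnetization of a ferromagnet is not conserved, and its evolution is described by the Landau--Lifshitz--Bloch (LLB) equation of Garanin \cite{Gar}. Above the Curie temperature, with the physical constants set to one, the magnetization $u(t,x)\in\R^3$ satisfies
\begin{equation}\label{det}
\partial_tu=F(u),\qquad F(u)=\Delta u+u\times\Delta u-(1+|u|^2)u .
\end{equation}
The analysis of this quasilinear system began with Le \cite{Le}. We consider its randomly forced version on $\R^d$, where $d=1$ or $2$ throughout.

\subsection{Motivations}
Thermal fluctuations are modelled by adding a white-in-time noise to the effective field \cite{Eva,BGL}. This leads to the Stratonovich equation
\begin{equation}\label{llb}
du=F(u)\,dt+\varepsilon\sum_{k\ge1}V_k(u)\circ dW_k,\qquad V_k(u)=u\times f_k+f_k,
\end{equation}
where the $W_k$ are independent Brownian motions and $\varepsilon\ge0$ is the intensity. We write $H^m=H^m(\R^d,\R^3)$, with norm $\|\cdot\|_m$, and $H^\infty=\bigcap_mH^m$. We assume
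\begin{equation}\label{smooth}
\sum_{k\ge1}\|f_k\|_m<\infty\qquad\text{for every }m .
\end{equation}
All but one of the $f_k$ may vanish.

In bounded domains, solutions of \eqref{llb} were constructed in \cite{JJW,BGL}, and invariant measures in \cite{BGL}. Huang, Qiu and Wang \cite{HQW} obtained both on $\R^d$. For $d=1$ they also showed that the invariant measures are tight for $\varepsilon\in[0,1]$ and that their subsequential limits are invariant. The case $d=2$ followed in \cite{QHW}. These results do not decide whether the ferromagnet has a single statistical equilibrium, or whether it relaxes to one. Soenjaya \cite{Soe} proved uniqueness on a bounded interval when the noise is so small that solutions contract. We know of no uniqueness result for \eqref{llb} with large degenerate noise.

For other equations, Hairer and Mattingly \cite{HM1,HM2} obtained mixing from H\"ormander's bracket condition. Their theory concerns semilinear equations with additive noise on compact domains. Spatially localized white noise was treated in \cite{LXZ1,LXZ2}. On the whole space, the mixing theorems of Nersesyan and Zhao \cite{NZ1,NZ2} require sufficiently many modes to be forced directly. Equation \eqref{llb} is quasilinear, its noise is multiplicative, and its domain is unbounded. Our goal is to prove mixing for it with no condition on the size or the rank of the noise.

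\subsection{Main results}
A \emph{symmetry of the noise on an open set} $O\neq\emptyset$ is a pair $(Q,\sigma)\ne(I,\mathrm{id})$, where $Q\in SO(3)$ and $\sigma$ is an isometry of $\R^d$, such that
$$f_k(\sigma x)=Qf_k(x)\qquad\text{for all }x\in O\text{ and all }k .$$
Our only structural assumption is the following, in which $f_1$ can be any of the coefficients.

\medskip
\noindent{\bf (A)} \emph{There is a ball $U$ on which $\nabla|f_1|^2\neq0$ and such that the noise has no symmetry on any open subset of $U$.}
\medskip

Put $\ell(s)=(\log(e+s))^{d-1}$, so that $\ell=1$ for $d=1$.

\begin{theorem}\label{main}
If \eqref{smooth} and {\rm(A)} hold, then:

{\rm(i)}. For every $\varepsilon>0$, equation \eqref{llb} has exactly one invariant measure $\mu^\varepsilon$ in $H^1$. There are $C,c>0$, depending on $\varepsilon$ and $\{f_k\}$, such that
\begin{equation}\label{rate}
\Big|\E\varphi(u(t,u_0))-\int\varphi\,d\mu^\varepsilon\Big|\le C(1+\|u_0\|_1^2)\,e^{-ct/\ell(t)}
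\end{equation}
for all $t\ge0$, $u_0\in H^1$, and all $1$-Lipschitz functions $\varphi:H^1\to[-1,1]$.

{\rm(ii)}. For $\varepsilon>0$, no proper closed subspace of $L^2$ has full $\mu^\varepsilon$-measure.

{\rm(iii)}. With $\mu^0=\delta_0$, the map $\varepsilon\mapsto\mu^\varepsilon$ is weakly continuous from $[0,\infty)$ to the probability measures on $H^1$.
\end{theorem}

The next theorem shows how little (A) asks, and that it is sharp for analytic noise.

\begin{theorem}\label{sharp}
Suppose \eqref{smooth} holds and $\varepsilon>0$.

{\rm(i)}. If all $f_k$ are real analytic, the following are equivalent: {\rm(a)} the noise has no symmetry on $\R^d$; {\rm(b)} condition {\rm(A)} holds; {\rm(c)} the invariant measure is unique and is not concentrated on a proper closed subspace of $L^2$.

{\rm(ii)}. For $f_1$ in a residual subset of $H^\infty$, condition {\rm(A)} holds whatever $f_2,f_3,\dots$ are.

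{\rm(iii)}. The same is true, for every $r>0$, of
$$f_1(x)=1_{\{|x|<r\}}\,e^{-1/(r^2-|x|^2)}\,(1,\,1+x_1,\,x_2),\qquad\text{where }x_2=0\text{ if }d=1.$$
\end{theorem}

We do not know whether the logarithm in \eqref{rate} can be removed for $d=2$. Nor do we treat smooth noise which violates (A) but has no global symmetry.

Next we describe the proof. Its core is Proposition \ref{dense}: the derivative of the solution with respect to the noise has dense range almost surely. Since (A) is purely qualitative, no fixed list of brackets is available to verify this. We show instead that the closed Lie algebra of the equation separates the additive part of the noise from the multiplicative part, and then contains a module over an algebra of differential invariants of $\{f_k\}$. Either these invariants separate a point from all others, or they produce a symmetry. In the first case a solution of the adjoint equation that is orthogonal to the range vanishes on a ball. A Carleman estimate then shows that it vanishes everywhere. On $\R^d$ the linearized flow is not compact, so a shift of the noise gives only a fixed contraction factor. We combine this with large deviation bounds for the times at which the contraction fails.

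Several tools come from earlier work. Lemma \ref{norris} is a qualitative version of the non-adapted Norris lemmas of \cite{MP,HM2}. Enlarging a family of vector fields by scaling limits goes back to \cite{JK}, and Lemma \ref{ball} is in the spirit of Cartan's equivalence method and Nachbin's approximation theorem. For scalar equations, unique continuation with coefficients of class $C^{1/3}$ in time is due to Koch and Tataru \cite{KT}. The passage from dense range to a contracting coupling was developed for bounded noise in \cite{KNS,Ner,CXZ}. Liu, Lu and Shi \cite{LLS} give a criterion of this kind for white noise, with polynomial rates. Section 4 follows that general strategy.

Section 2 contains the estimates of solutions. Section 3 proves the density of the range. In Section 4 we construct the coupling and prove the two theorems. We take the following facts from \cite[Theorems 1.1 and 1.2(i)]{HQW}.

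\begin{proposition}\label{known}
If \eqref{smooth} holds and $u_0\in H^1$, then \eqref{llb} has a unique solution $u(t,u_0)$, which is weakly continuous in $H^1$ and belongs to $L^p(\Omega;L^\infty(0,T;H^1)\cap L^2(0,T;H^2))$ for all finite $p$ and $T$. There is at least one invariant measure in $H^1$.
\end{proposition}

\section{Uniform estimates of solutions}

Replacing $f_k$ by $\varepsilon f_k$, we take $\varepsilon=1$ until further notice. The constants in Lemmas \ref{reg} and \ref{lyap} are uniform for bounded $\varepsilon$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and $\cH$ for the Cameron--Martin space of $W=(W_k)$ on $[0,1]$. Let $S(u_0,W)$ be a jointly measurable version of $u(1,u_0)$, and put
$$\Lambda(u)=1+\|u\|_2^2\,\ell(\|\nabla u\|^2),\qquad\Psi(s)=(1+s)\ell(s).$$

\subsection{Regularity of solutions}
We begin with an inequality of Brezis--Gallouet type.

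\begin{lemma}\label{BG}
For every $\kappa>0$ there is $C_\kappa$ such that
$$\big\||\nabla u||w|\big\|^2\le\kappa\|\nabla w\|^2+C_\kappa\Lambda(u)\|w\|^2,\qquad u\in H^2,\ w\in H^1.$$
\end{lemma}

\begin{proof}
For $d=1$ use $\|\nabla u\|_{L^\infty}\le C\|u\|_2$. For $d=2$ let $D=\|\Delta u\|>0$ and split $\nabla u=g_1+g_2$ into frequencies below and above $D$. Then $\|g_2\|\le1$, so Ladyzhenskaya's inequality gives $\||g_2||w|\|^2\le CD\|w\|\|\nabla w\|$. Splitting $\int|\hat g_1|$ at frequency $D/(e+\|\nabla u\|)$ and using the Cauchy--Schwarz inequality gives $\|g_1\|_{L^\infty}^2\le CD^2\log(e+\|\nabla u\|)$.
\end{proof}

Let $h\in\cH$ be deterministic. By the Cameron--Martin theorem, a solution $u'$ driven by $W+h$ solves \eqref{llb} with the extra drift $\sum_k\dot h_kV_k(u')$. If $u$ is driven by $W$, It\^o's formula for $w=u'-u$ gives
\begin{equation}\label{diff}
\frac12\frac d{dt}\|w\|^2+\|w\|_1^2+(w,|u'|^2u'-|u|^2u)=-\sum_i(w,\partial_iu\times\partial_iw)+\sum_k\dot h_k(w,V_k(u)).
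\end{equation}
The integrand of the cubic term is nonnegative. Lemma \ref{BG} and Gronwall's inequality yield
\begin{equation}\label{lip}
\sup_{t\le1}\|w(t)\|^2+\int_0^1\|\nabla w\|^2dt\le e^{C\int_0^1\Lambda(u)dt}\big(\|w(0)\|^2+\|h\|_\cH^2\big).
\end{equation}
The exponential factor does not involve $u'$.

\begin{lemma}\label{reg}
Let \eqref{smooth} hold, $m\ge1$ and $R>0$. Then $\sup_{t\le1}t^{m-1}\|u(t)\|_m^2$ is bounded in probability uniformly for $\|u_0\|_1\le R$, and $\sup_{t\le1}\|u(t)\|_m$ is bounded in probability uniformly for $\|u_0\|_m\le R$. In particular, $u\in C((0,\infty);H^m)$ almost surely. For $u_0\in H^\infty$,
\begin{equation}\label{H2}
\E\Big(e^{-C\int_0^1\Lambda(u)dt}\|u(1)\|_2^2\Big)\le1+\|u_0\|_1^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi_n$ be the Fourier projection onto frequencies at most $n$. Apply it to the initial datum and to the It\^o form of \eqref{llb}. We first estimate the solution $u^n$ of the resulting locally Lipschitz equation in $\Pi_nL^2$, omitting the index. We have
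$$(\partial^\alpha(u\times\Delta u),\partial^\alpha u)=-\sum_i\big(\partial^\alpha(u\times\partial_iu)-u\times\partial_i\partial^\alpha u,\ \partial_i\partial^\alpha u\big).$$
The sum of these terms over $|\alpha|\le1$ vanishes. For $|\alpha|=2$ the commutator is $O(|\nabla u||\nabla^2u|)$, and Lemma \ref{BG} applies. For $|\alpha|=j\le m$, interpolation in $L^4$ bounds its norm by
$$C\|\nabla u\|_{L^4}\|\nabla^ju\|_{L^4}\le C\|\nabla u\|_{L^4}\|u\|_m^{1/2}\|u\|_{m+1}^{1/2}.$$
The cubic term has a good sign for $m=1$, and contributes at most $C\|u\|_{L^\infty}^2\|u\|_m^2$ in general. Hence, with local martingales $\mathcal M_m$,
$$d\|u\|_m^2+\|u\|_{m+1}^2dt\le Ca_m(1+\|u\|_m^2)\,dt+d\mathcal M_m,$$
where $a_1=1$, $a_2=\Lambda(u)$, and $a_m=(1+\|u\|_1^2)(1+\|u\|_2^2)$ for $m\ge3$. The case $m=1$ bounds $\int_0^1a_m\,dt$ in probability. After multiplication by $\exp(-C\int_0^ta_m)$, both
$$1+\|u\|_m^2\qquad\text{and}\qquad1+\sum_{j=1}^m\frac{t^{j-1}}{(j-1)!}\|u\|_j^2$$
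are nonnegative supermartingales. This proves the two bounds for $u^n$, uniformly in $n$.

The difference $u-u^n$ satisfies \eqref{diff}, with $h=0$, up to projection errors. The error from $F$ is
$$|((I-\Pi_n)u,F(u^n))|\le Cn^{-1}\|u\|_2(1+\|u^n\|_1^2)\|u^n\|_2 .$$
The errors in the noise coefficients and in the It\^o correction are $O(n^{-1}(1+\|u^n\|_1))$ in $L^2$. Therefore $u^n\to u$ in probability in $C([0,1];L^2)$, and the bounds pass to $u$ by lower semicontinuity. Continuity in $H^m$ follows by interpolation. For smooth data the computation now applies to $u$ itself, and the case $m=2$ gives \eqref{H2}.
\end{proof}

\subsection{Weighted estimates of solutions}
Since $\sum_k|f_k|^2$ is integrable, there is a smooth weight $\psi\ge1$ with $\psi(x)\to\infty$ as $|x|\to\infty$, $|\nabla\psi|\le\psi$, and $\sum_k\int\psi|f_k|^2<\infty$. For $1\le M\le\infty$ let $\psi_M=\min(\psi,M)$ and
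$$\cE(u)=\cE_M(u)=\|\nabla u\|^2+C_0\int\psi_M|u|^2dx,$$
where $C_0\ge1$ is fixed in the next proof. Unless stated otherwise, $M$ is finite. For a solution $u$ define
$$Z=\sup_{t\le1}\Big(e^{t/4}\cE(u(t))+\frac14\int_0^t\|\Delta u\|^2ds\Big),\qquad\xi=Z-\cE(u_0)\ge0 .$$
The following is a weighted form of the exponential bounds in \cite{Soe}.

\begin{lemma}\label{lyap}
If \eqref{smooth} holds, there are $c_0,C>0$, independent of $M$ and $u_0\in H^1$, such that $\E e^{c_0\xi}\le C$.
\end{lemma}

\begin{proof}
By \eqref{lip} and lower semicontinuity we may assume $u_0\in H^\infty$. It\^o's formula gives
\begin{align*}
d\!\int\psi_M|u|^2+\int\psi_M(|\nabla u|^2+|u|^2)\,dt&\le C\,dt+2\sum_k(\psi_Mu,f_k)\,dW_k,\\
d\|\nabla u\|^2+2\big(\|\Delta u\|^2+\||u||\nabla u|\|^2\big)dt&\le C(1+\|u\|_1^2)\,dt+2\sum_k(\nabla u,u\times\nabla f_k+\nabla f_k)\,dW_k .
\end{align*}
Put $\mathcal D=\frac12\cE(u)+\|\Delta u\|^2+\||u||\nabla u|\|^2$. For large $C_0$ we obtain $d\cE+\mathcal D\,dt\le C\,dt+d\mathcal M$ with $d\langle\mathcal M\rangle\le C\mathcal D\,dt$. Multiply by $e^{t/4}$ and set $\widetilde{\mathcal M}_t=\int_0^te^{s/4}d\mathcal M$. Then $\xi\le C+\sup_{t\le1}(\widetilde{\mathcal M}_t-c\langle\widetilde{\mathcal M}\rangle_t)$, and the exponential martingale inequality applies.
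\end{proof}

It follows that
\begin{equation}\label{drift}
\E\,\cE(u(t))\le e^{-t/4}\cE(u_0)+C,\qquad\int\cE_\infty\,d\mu\le C
\end{equation}
for every invariant measure $\mu$. For the second bound, apply the first to $\min(\cE_M,N)$ and let $t$, $N$, $M$ tend to infinity in turn. Also, \eqref{lip} gives a constant $C_1$, independent of $M$, such that
\begin{equation}\label{lip2}
\sup_{t\le1}\|u'(t)-u(t)\|\le\tfrac12e^{C_1\Psi(Z)}\big(\|u_0'-u_0\|+\|h\|_\cH\big).
\end{equation}

\subsection{Recurrence of solutions}
We use the Doss--Sussmann transformation. Let $G_tv=\cR_tv+z_t$ be the flow of $dv=\sum_kV_k(v)\circ dW_k$. Then $\cR_t(x)\in SO(3)$. Since $\cR-I$ and $z$ solve linear equations in $H^m$, they are H\"older continuous of order $2/5$ with values in every $H^m$. A solution driven by $W+h$ satisfies
\begin{equation}\label{DS}
\partial_t\big(\cR^T(u-z)\big)=\cR^T\Big(F(u)+\sum_k\dot h_kV_k(u)\Big).
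\end{equation}

\begin{lemma}\label{rec}
If \eqref{smooth} holds, there is $R_0$ with the following property. Given $M$ and $\delta_0>0$, let
$$\sB=\{(u,u'):\cE(u)+\cE(u')\le R_0,\ \|u-u'\|\le\delta_0\},$$
and let $\tau$ be the first integer time at which two solutions driven by the same noise enter $\sB$. Then $\E e^{c\tau}\le C(1+\cE(u_0)+\cE(u_0'))$, with $c,C>0$ depending on $M$ and $\delta_0$.
\end{lemma}

\begin{proof}
We first show that $\PP(\sup_{t\le T}\|z_t\|_3<\kappa)>0$ for all $T,\kappa>0$. The process $G$ has stationary independent increments in the separable topological group of pairs $(\cR,z)$ with $\cR-I,z\in H^3$. For small $s$, the support of its law on $[0,s]$ contains a path $\Gamma$ along which $\|z\|_3<\kappa$. The process $G_{s-t}G_s^{-1}$ solves the same Stratonovich equation driven by $W(s-t)-W(s)$, so it has the same law as $G$. Thus $\Gamma_{s-t}\Gamma_s^{-1}$ is also in the support. By independence of increments, the path that runs back and forth along $\Gamma$ is in the support on $[0,T]$, which proves the claim.

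On this event, for small $\kappa$, \eqref{DS} and an integration by parts give
$$\frac d{dt}\|u-z\|^2=2(u-z,F(u))\le-\|u\|_1^2+C\kappa^2 .$$
Suppose $\cE(u_0)+\cE(u_0')\le R$, and let $\kappa'>0$. If $T$ is large and $\kappa$ is small, then on this event $\|u(t)\|_1^2+\|u'(t)\|_1^2\le\kappa'$ for at least half of the times $t\le T$. By Fubini's theorem, this inequality holds at some deterministic $t\le T$ with probability at least $p(R,\kappa')>0$.

Take $\kappa'$ so small that it implies $\cE(u(t))+\cE(u'(t))\le1$. By Lemma \ref{lyap}, with conditional probability at least $1/2$ the two variables $Z$ on $[t,t+1]$ have sum at most a fixed number $R_0$. If also $e^{C_1\Psi(R_0)}\sqrt{\kappa'}\le\delta_0$, then \eqref{lip2} gives $\tau\le T+1$. So $\PP(\tau\le T+1)\ge p/2$ uniformly on the sublevel set. Together with \eqref{drift}, this yields the exponential moment by the usual geometric trials argument \cite[Chapter 15]{MT}.
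\end{proof}

\section{Non-degeneracy of the linearized equation}

Fix $u_0\in H^3$ and let $u=u(\cdot,u_0)$. The operator $L(t)=\cR^TDF(u)\cR:H^1\to H^{-1}$ is bounded, and $-L(t)$ satisfies G\aa rding's inequality. Hence the linearization of \eqref{DS},
\begin{equation}\label{lin}
\partial_t(\cR^Tw)=L(t)\cR^Tw+\sum_k\dot h_k\cR^TV_k(u),\qquad w(0)=w_0\in L^2,
\end{equation}
has a unique solution in $C([0,1];L^2)\cap L^2(0,1;H^1)$. Write $w(1)=Jw_0+Ah$. This section proves the following result.

\begin{proposition}\label{dense}
If \eqref{smooth} and {\rm(A)} hold, then for every $u_0\in H^3$ the operator $A:\cH\to L^2$ has dense range almost surely.
\end{proposition}

Let $p_1$ be orthogonal to the range of $A$. Solve $-\partial_tq=L(t)^*q$ with $q(1)=\cR_1^Tp_1$, and put $p=\cR q$. For $t>0$ the coefficients are smooth in $x$, so linear energy estimates give $q\in C^1((0,1);H^m)$ for all $m$. Since $(Ah,p_1)=\sum_k\int_0^1\dot h_k(V_k(u),p)\,dt$, we have
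\begin{equation}\label{orth}
(p(t),V_k(u(t)))=0\qquad\text{for all }k\text{ and }t\in(0,1).
\end{equation}

\subsection{Lie brackets along solutions}
By a \emph{field} we mean an $\R^3$-valued polynomial in $u$ and finitely many of its derivatives, whose coefficients are smooth functions of $x$. A field is \emph{constant} if it does not depend on $u$. The bracket is $\ad_XY=[X,Y]=DY\,X-DX\,Y$. Let $\cI$ be the span of the countably many fields
$$\ad_{Y_1}\cdots\ad_{Y_j}V_k,\qquad j\ge0,\quad Y_i\in\{F,V_1,V_2,\dots\}.$$

\begin{lemma}\label{norris}
Almost surely, for every $p_1$ orthogonal to the range of $A$, we have $(p(t),B(u(t)))=0$ for all $B\in\cI$ and $t\in(0,1)$.
\end{lemma}

\begin{proof}
For an iterated bracket $B$ let $Y^B=\cR^TB(u)$. By Lemma \ref{reg} and It\^o's formula,
$$dY^B=b^Bdt+\sum_kY^{[V_k,B]}dW_k,\qquad b^B=\cR^TDB(u)F(u)+\frac12\sum_kY^{[V_k,[V_k,B]]}.$$
Fix a rational $t\in(0,1)$. Let $\Pi$ be the $\mathcal F_t$-measurable projection onto the orthogonal complement of all $Y_t^{[V_k,B]}$ and $Y_t^{[V_l,[V_k,B]]}$. We claim that almost surely, as $s\downarrow0$:

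(a) every $Y_t^{[V_k,B]}$ is a cluster point of $s^{-1/2}(Y^B_{t+s}-Y^B_t)$;

(b) $\Pi b_t^B$ is a cluster point of $s^{-1}\Pi(Y^B_{t+s}-Y^B_t)$.

\noindent If $s_n\downarrow0$ fast enough, the quotient in (a) differs by $o(1)$, almost surely, from
$$\sum_kY_t^{[V_k,B]}\,\frac{W_k(t+s_n)-W_k(t+s_{n+1})}{\sqrt{s_n-s_{n+1}}}.$$
Given $\mathcal F_t$, these are independent identically distributed Gaussian vectors. They accumulate at every point of their support, which proves (a). The processes $\Pi Y_{t+s}^{[V_k,B]}$ and their diffusion coefficients vanish at $s=0$. Hence $\sup_{s'\le s}\sum_k\|\Pi Y_{t+s'}^{[V_k,B]}\|^2=o(s)$ in probability. The martingale part of $\Pi(Y^B_{t+s}-Y^B_t)$ is therefore $o(s)$ in probability, which proves (b).

The exceptional sets do not depend on $p_1$. Suppose $(q,Y^B)=0$ on $(0,1)$. Then
$$(q(t),Y^B_{t+s}-Y^B_t)=-(q(t+s)-q(t),Y^B_{t+s})=s\,(p,DF(u)B(u))(t)+o(s).$$
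By (a) and continuity, $(q,Y^{[V_k,B]})=0$ on $(0,1)$. Applying this twice gives $\Pi q(t)=q(t)$. Now (b) gives $(p,DB\,F)=(p,DF\,B)$, that is, $(q,Y^{[F,B]})=0$. The lemma follows from \eqref{orth} by induction.
\end{proof}

\subsection{Lie brackets and symmetries of the noise}
This subsection is deterministic. Let $\mathscr Z$ be the set of $(u,p)\in H^\infty\times H^\infty$ with $(p,B(u))=0$ for all $B\in\cI$. We shall find a ball on which $p=0$ for every such pair.

Consider the linear functionals
\begin{equation}\label{fun}
B\longmapsto\big(p,(\ad_{Y_1}\cdots\ad_{Y_j}B)(u)\big),\qquad(u,p)\in\mathscr Z,\quad j\ge0,\quad Y_i\in\{F,V_1,V_2,\dots\}.
\end{equation}
They vanish on $\cI$. On fields of bounded degree and order, integration by parts writes each of them as a finite sum of integrals of the coefficients of $B$ against $H^\infty$ functions.

For an open set $\sO$, let $\cJ(\sO)$ be the space of fields with coefficients in $C_c^\infty(\sO)$ that are annihilated by all the functionals \eqref{fun}. Let $\cL(\sO)$ be the space of fields $X$ on $\sO$ such that $[X,\cJ(\sO)]\subset\cJ(\sO)$. We use the following properties.

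\begin{itemize}
\item $\cL(\sO)$ is a Lie algebra containing $F$ and all $V_k$. Its elements restrict to elements of $\cL(\sO')$ for $\sO'\subset\sO$.
\item Suppose $X_j\in\cL(\sO)$ have bounded degree and order, and their coefficients converge locally uniformly to those of a smooth field $X$. Then $X\in\cL(\sO)$. Indeed, for $B\in\cJ(\sO)$ the coefficients of $[X_j,B]$ converge as distributions with fixed compact support.
\item If $X\in\cL(\sO)$ is affine and contains no derivatives, then the pull-back $e^{s\ad_X}$ by its flow preserves $\cL(\sO)$. This follows by summing the exponential series.
\end{itemize}

Write $f=f_1$, $V=V_1$, $\rho=|f|$ and $\sO_0=\{\rho>0\}$. On $\sO_0$ put $\n=f/\rho$ and $\Theta(u)=u\times\n$. We first separate the two parts of $V=f+\rho\Theta$.

\begin{lemma}\label{split}
If {\rm(A)} holds, there is an open set $\sO\subset\sO_0$ such that $f,\Theta\in\cL(\sO)$, and some $B\in\cJ(\sO)$ does not vanish identically on $U$.
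\end{lemma}

\begin{proof}
\emph{Step 1: a cubic operation.} For $a,b\in C^\infty(\sO_0)$ let $X=X_{a,b}=a\n+b\Theta$. Its flow is $u\mapsto e^{-sb\mathsf N}u+sa\n$, where $\mathsf Nv=\n\times v$. With $u_s=u+sa\n$,
\begin{align*}
e^{s\ad_X}F&=(I+u_s\times)\,e^{sb\mathsf N}\Delta\big(e^{-sb\mathsf N}u+sa\n\big)-(1+|u_s|^2)u_s,\\
e^{s\ad_X}V_k&=(I+u_s\times)\,e^{sb\mathsf N}f_k .
\end{align*}
The eigenvalues of $\mathsf N$ are $0,\pm i$. Hence, for $Y=F$ or $V_k$,
\begin{equation}\label{modes}
e^{s\ad_X}Y=\sum_{|j|\le2}e^{ijsb}\,Y_j(s),
\end{equation}
where $Y_j(s)$ is a polynomial in $s$ and $Y_j(0)$ does not depend on $(a,b)$. Moreover, $e^{sb\mathsf N}\Delta(e^{-sb\mathsf N}u)=s^2|\nabla b|^2\mathsf N^2u+O(s)$ and $\mathsf N^3=-\mathsf N$. Thus
$$s^{-3}e^{s\ad_X}F\longrightarrow X_{-a^3,\ a|\nabla b|^2}\qquad\text{as }s\to\infty .$$
By polarization, the space $\mathfrak a=\{(a,b):X_{a,b}\in\cL(\sO_0)\}$ contains, with any three elements $(a_i,b_i)$, the element
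\begin{equation}\label{triple}
\big(-3a_1a_2a_3,\ a_1\nabla b_2\cdot\nabla b_3+a_2\nabla b_1\cdot\nabla b_3+a_3\nabla b_1\cdot\nabla b_2\big).
\end{equation}
Since $(\rho,\rho)\in\mathfrak a$, every odd polynomial in $\rho$ occurs as a first component. Put $\mathfrak b=\{b:(0,b)\in\mathfrak a\}$.

\emph{Step 2: on every ball $U_1\subset U$, some $b\in\mathfrak b$ is not constant.} Suppose otherwise. For an odd polynomial $a$ choose $(a(\rho),b)\in\mathfrak a$. Then $\lambda[a]=\nabla b|_{U_1}$ is well defined and linear in $a$. By \eqref{triple},
\begin{equation}\label{lam}
-3\lambda[a_1a_2a_3]=\nabla\big(a_1(\rho)\,\lambda[a_2]\cdot\lambda[a_3]+\text{cyclic terms}\big).
\end{equation}
The right side vanishes at $x$ if each $a_i(r)$ is divisible by $(r^2-\rho(x)^2)^2$. Hence, for $a$ in $\mathscr P=r^3\R[r^2]$, the value $\lambda[a](x)$ depends only on the $5$-jet of $a$ at $\rho(x)$. Elements of $\mathscr P$ have arbitrary finite jets at any positive point, so Hermite interpolation gives smooth $\lambda_j:U_1\to\R^d$ with
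$$\lambda[a]=\sum_{j=0}^5a^{(j)}(\rho)\lambda_j,\qquad a\in\mathscr P .$$
Let $k$ be the largest index with $\lambda_k\not\equiv0$. In the identity $-\lambda[a^3]=\nabla(a(\rho)|\lambda[a]|^2)$, the monomial $a\,a^{(k)}a^{(k+1)}$ occurs only on the right. Its coefficient is a positive multiple of $|\lambda_k|^2\nabla\rho$, which is impossible. So $\lambda=0$ on $\mathscr P$. Now take $a_2=a_3=r$ and $a_1=r^3$ or $r^5$ in \eqref{lam}. Both $\rho^3|\nabla\rho|^2$ and $\rho^5|\nabla\rho|^2$ are then constant on $U_1$, which contradicts $\nabla\rho\ne0$.

\emph{Step 3: construction of $\sO$.} The constant term of $[\Theta,V_k]$ is $\n\times f_k$. The linear part of $[\Theta,F]$ is $\Delta(u\times\n)-\Delta u\times\n$. If all of these vanished on $U$, then $\n$ would be constant and all $f_k$ parallel to it. Rotations about $\n$ would then be symmetries on $U$. So there are $Y\in\{F,V_1,V_2,\dots\}$ and a ball $U_1\subset U$ at every point of which $[\Theta,Y]\neq0$. By Step 2, choose $b_0\in\mathfrak b$ and $x_1\in U_1$ with $\nabla b_0(x_1)\ne0$.

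Let $\mathfrak m$ be the set of $b$ such that $\chi(\rho)b\in\mathfrak b$ for all $\chi\in C^\infty(0,\infty)$. Let $\mathfrak M$ be the algebra of smooth functions $\alpha$ with $\alpha\mathfrak m\subset\mathfrak m$. It contains all $\chi(\rho)$. By the Weierstrass theorem, it contains every smooth function of finitely many of its elements. Put $\mathsf D=\nabla\rho\cdot\nabla$ and $\gamma=|\nabla\rho|^2$. By \eqref{triple} and polynomial approximation,
$$\rho\mathsf Db\in\mathfrak b,\qquad\nabla b\cdot\nabla b'\in\mathfrak m\qquad(b,b'\in\mathfrak b).$$
For $m\in\mathfrak m$ and $b\in\mathfrak b$ we have $m\mathsf Db=\nabla(\rho m)\cdot\nabla b-\rho\nabla m\cdot\nabla b\in\mathfrak m$. Hence $\mathsf D$ and $\mathsf P=\mathsf D\rho\mathsf D$ map $\mathfrak b$ into $\mathfrak M$. Taking $m=|\nabla b_0|^2\in\mathfrak m$, we find that $\mathfrak M$ contains
$$\gamma m=\mathsf D(\rho m)-\rho\mathsf Dm,\qquad\gamma^2m=\frac1{2\rho}\big(\mathsf P(\rho^2m)-2\rho\mathsf P(\rho m)+\rho^2\mathsf Pm\big).$$
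For $\phi\in C_c^\infty((0,\infty)^2)$ put $\tilde\phi(y)=\phi(y)y_2/y_1^2$. Then
$$\alpha_\phi:=\phi(\gamma m,\gamma^2m)=\tilde\phi(\gamma m,\gamma^2m)\,m\in\mathfrak m .$$
Let $\sO=\{x\in\sO_0:\gamma m>0\}$, which contains $x_1$. Letting $\phi\uparrow1$ gives $\Theta,\rho\Theta\in\cL(\sO)$, and hence $f=V-\rho\Theta\in\cL(\sO)$.

\emph{Step 4: construction of $B$.} On $\R^d$, the field $e^{s\ad_V}Y-Y$ is the sum of a series of elements of $\cI$ whose coefficients converge in $L^2$. Its coefficients grow polynomially in $s\in\R$, in every $H^m$. Take an even function $\chi\in C_c^\infty(\R\setminus\{0\})$ equal to $1$ near $\rho(x_1)$ and $2\rho(x_1)$. Write $\chi(r)=\int e^{isr}\hat\chi(s)\,ds$. The smooth field
$$B_0=\int_\R\hat\chi(s)\,\big(e^{s\ad_V}Y-Y\big)\,ds$$
is annihilated by the functionals \eqref{fun}. By \eqref{modes}, it vanishes where $\rho>0$ is small. It also vanishes where $f=0$, because there the coefficients of $e^{s\ad_V}Y$ are polynomials in $s$. Thus $B_0\in\cJ(\sO_0)$.

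Near $x_1$, \eqref{modes} gives $B_0=Y-Y_0(0)$. Taking $(a,b)=(0,1)$ in \eqref{modes} shows that $Y_0(0)$ is the average of $e^{s\ad_\Theta}Y$, so it commutes with $\Theta$. Choose $\phi$ with $\alpha_\phi=1$ near $x_1$. Then $B=[\alpha_\phi\Theta,B_0]$ belongs to $\cJ(\sO)$ and equals $[\Theta,Y]\ne0$ near $x_1$.
\end{proof}

Let $\cG\subset C^\infty(\sO,\R^3)$ be the space of constant fields in $\cL(\sO)$. Let $\cA$ be the algebra of $\alpha\in C^\infty(\sO)$ with $\alpha\cG\subset\cG$. As above, $\cA$ is stable under composition with smooth functions.

\begin{lemma}\label{alg}
We have $\rho\in\cA$ and $\n,f_k\in\cG$. If $g,h\in\cG$ and $\alpha,\beta\in\cA$, then
$$g\times f_k,\ \ \Delta g,\ \ \nabla\alpha\cdot\nabla g\in\cG,\qquad g\cdot h,\ \ \Delta\alpha,\ \ \nabla\alpha\cdot\nabla\beta\in\cA .$$
\end{lemma}

\begin{proof}
For constant fields,
\begin{equation}\label{cubic}
[g,[h,[v,F]]]=-2T_{g,h}v,\qquad T_{g,h}v=(g\cdot h)v+(g\cdot v)h+(h\cdot v)g .
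\end{equation}
So $T_{g,h}$ preserves $\cG$ for $g,h\in\cG$. Applying powers of $T_{f,f}$ to $f$ and approximating, we get $\chi(\rho)\n\in\cG$ for all smooth $\chi$. In particular $\n\in\cG$. Next,
$$[\n,[\n,F]]=2\n\times\Delta\n-2X_0,\qquad X_0(u)=u+2(u\cdot\n)\n .$$
Averaging over the flow of $\Theta$ removes the first term, so $X_0\in\cL(\sO)$.

We claim that $X(0)\in\cG$ for every $X\in\cL(\sO)$. Split $X$ into terms homogeneous of degree $i$ in $u\cdot\n$ and of degree $j$ in $u-(u\cdot\n)\n$, with values either parallel or orthogonal to $\n$. These are eigenvectors of $\ad_{X_0}$, with eigenvalues $3i+j-3$ and $3i+j-1$ respectively. Each eigencomponent of $X$ lies in $\cL(\sO)$. The component for $-3$ is the parallel part of $X(0)$. The component for $-1$ is the orthogonal part of $X(0)$ plus a parallel term with $(i,j)=(0,2)$. The map $e^{\pi\ad_\Theta}$ reverses the former and fixes the latter. This proves the claim.

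Consequently $\cG$ contains $f_k=V_k(0)$, $\Delta g-g=[g,F](0)$ and $g\times f_k=[g,V_k]$.

Since $T_{\n,\n}=I+2\n\otimes\n$, both $\n\otimes\n$ and $T_{\n,\n}^{-1}$ preserve $\cG$. As $T_{\alpha\n,\n}=\alpha T_{\n,\n}$, we get $\cA=\{\alpha:\alpha\n\in\cG\}=\{g\cdot\n:g\in\cG\}$. The identities
$$g\cdot h=\n\cdot T_{g,h}\n-2(g\cdot\n)(h\cdot\n),\qquad\Delta\alpha=\n\cdot\big(\Delta(\alpha\n)-\alpha\Delta\n\big)$$
show that $g\cdot h,\Delta\alpha\in\cA$. The product rule for $\Delta$ gives the two remaining assertions.
\end{proof}

\begin{lemma}\label{ball}
If {\rm(A)} holds, there is a ball $O$ such that $p=0$ on $O$ for every $(u,p)\in\mathscr Z$.
\end{lemma}

\begin{proof}
Let $U_2\subset U\cap\sO$ be a ball at no point of which the field $B$ of Lemma \ref{split} vanishes. The space $\cG(x)=\{g(x):g\in\cG\}$ contains $\n$ and is invariant under $\n\times$. So its dimension is $1$ or $3$.

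\emph{Step 1: the gradients of $\cA$ span $\R^d$ somewhere in $U_2$.} Otherwise $d=2$, and on a smaller set every $\alpha\in\cA$ is a function of $\rho$. This applies to $|\nabla\rho|^2$ and $\Delta\rho$, so the level curves of $\rho$ are parallel and have constant curvature. They are arcs of concentric circles or of parallel lines. Use the corresponding polar or Cartesian coordinates $(r,\theta)$ on a small rectangle, with $\rho=\rho(r)$. We may assume that $\dim\cG(x)$ is constant there.

By Lemma \ref{alg}, the restriction of $\cG$ to the rectangle is stable under $\partial_r$, $\partial_\theta^2$ and multiplication by smooth functions of $r$. Scalar products of its elements depend only on $r$. Use the Gram--Schmidt process to obtain a matrix $\mathbf e$ whose columns belong to this restriction and form an orthonormal basis of $\cG(x)$. The skew matrix $\mathbf e^T\partial_r\mathbf e$ depends only on $r$. After an $r$-dependent orthogonal change of basis, we have $\mathbf e=\mathbf e(\theta)$. Then $\mathbf e''=\mathbf e\,\mathsf M$ with a constant matrix $\mathsf M$.

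In dimension $1$, this says that $\mathbf e$ moves at constant speed on a great circle. In dimension $3$, the skew matrix $\omega=\mathbf e^T\mathbf e'$ satisfies $\omega'+\omega^2=\mathsf M$. The symmetric part $\omega^2$ is constant, and it determines $\omega$ up to sign, so $\omega$ is constant. In both cases $\mathbf e(\theta+s)=Q_s\mathbf e(\theta)$ with $Q_s\in SO(3)$. Each $f_k$ has the form $\mathbf e(\theta)c_k(r)$. Hence $f_k(r,\theta+s)=Q_sf_k(r,\theta)$ for small $s$, contrary to (A).

\emph{Step 2: a chart and a frame.} Take a ball in $U_2$ on which the gradients span $\R^d$. Suppose $\dim\cG(x)=1$ throughout it. Then $\nabla\alpha\cdot\nabla\n$ is both parallel and orthogonal to $\n$, so $\n$ is constant. Rotations about $\n$ again contradict (A). Hence there is a ball $U_3\Subset U_2$ such that, near its closure, some $\pi\in\cA^d$ is a chart and three elements of $\cG$ form a basis of $\R^3$.

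\emph{Step 3: separation of a point.} For $x,y\in\sO$ write $x\sim y$ if $\alpha(x)=\alpha(y)$ for all $\alpha\in\cA$. Suppose $x\in U_3$ and $x\sim y\ne x$. Then $y\notin\overline{U_3}$. Since $\nabla\pi_i\cdot\nabla\pi_j\in\cA$, the map $\pi$ is a chart on a rational ball $U'\ni y$ disjoint from $U_3$. Put $\sigma=(\pi|_{U'})^{-1}\circ\pi$, which is defined on an open subset of $U_3$. We show that the relatively closed set $\{x:\sigma x\sim x\}$ contains no ball.

On such a ball $\sigma$ preserves $\pi$ and $\nabla\pi_i\cdot\nabla\pi_j$, so it is a Euclidean isometry, different from the identity. It also preserves all $g\cdot h$. Hence $g\circ\sigma=Qg$ for all $g\in\cG$, with a smooth $Q(x)\in O(3)$. Applying this to $\nabla\alpha\cdot\nabla g$ gives $(\nabla\alpha\cdot\nabla Q)g=0$, so $Q$ is constant. Applying it to $g\times f$ gives $Qg\times Qf=Q(g\times f)$, so $\det Q=1$. As $f_k\in\cG$, the pair $(Q,\sigma)$ is a symmetry, contrary to (A).

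By Baire's theorem, some $x_0\in U_3$ is equivalent to no other point of $\sO$.

\emph{Step 4: conclusion.} Choose an open set $\sO'\Subset\sO$ containing $U_3$ and the support of $B$. Finitely many elements of $\cA$ separate $x_0$ from the compact set $\overline{\sO'}\setminus U_3$. So some $\alpha\in\cA$ vanishes on that set and equals $1$ on a ball $O\ni x_0$. Using $\alpha$, the chart and the frame, we see that every $g\in C_c^\infty(O,\R^3)$ agrees on $\sO'$ with an element of $\cG$. Thus $C_c^\infty(O,\R^3)\subset\cL(\sO')$.

Bracket $B$ with suitable such constant fields, as many times as its degree on $O$. This gives $B'\in\cJ(\sO')$ which coincides on $O$ with a nonzero constant field $g_*$. Shrink $O$ so that $g_*$ vanishes nowhere on it. For $v\in C_c^\infty(O,\R^3)$, take $h\in C_c^\infty(O,\R^3)$ equal to $g_*$ on the support of $v$. By \eqref{cubic},
$$-2T_{g_*,g_*}v=[v,[h,[B',F]]]\in\cJ(\sO').$$
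The matrix $T_{g_*,g_*}$ is invertible. Hence $C_c^\infty(O,\R^3)\subset\cJ(\sO')$, and \eqref{fun} with $j=0$ gives $p=0$ on $O$.
\end{proof}

\subsection{Unique continuation for the adjoint equation}

\begin{lemma}\label{UC}
Let $v:(0,1)\times\R^d\to\R^3$ be locally Lipschitz in $x$ and locally $2/5$-H\"older in $t$, uniformly on compact sets. Let $q\in C^1((0,1);H^4)$ satisfy, locally,
$$|\partial_tq+(I-v\times)\Delta q|\le C(|q|+|\nabla q|).$$
If $q=0$ on $(0,1)\times O$ for a ball $O$, then $q=0$.
\end{lemma}

\begin{proof}
Assume $O=\{|x|<2r_0\}$. Fix $t_0\in(0,1)$, a compact interval $I\subset(0,1)$ centered at $t_0$, and $r_1>2r_0$. We work on $I\times\{r_0<|x|<r_1+1\}$, with
$$\varphi=|x|^{-\nu}-\beta(t-t_0)^2,\qquad\tau=\lambda|\nabla\varphi| .$$
The parameters are chosen large in the order $\nu,\beta,\lambda$.

Let $\mathsf B=(I-v\times)^{-1}$. Let $\mathsf B_\lambda$ be the same matrix with $v$ mollified in time at scale $\lambda^{-3/2}$. Then
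$$|\mathsf B-\mathsf B_\lambda|\le C\lambda^{-3/5},\qquad|\partial_t\mathsf B_\lambda|\le C\lambda^{9/10},\qquad|\nabla\mathsf B_\lambda|\le C .$$
The symmetric part $\mathsf S$ of $\mathsf B_\lambda$ is uniformly positive. Since $\mathsf B_\lambda$ is normal, $\mathsf S$ commutes with the skew part $\mathsf K$. For compactly supported $y$ we have
$$e^{\lambda\varphi}(\mathsf B_\lambda\partial_t+\Delta)e^{-\lambda\varphi}y=P_1y+P_2y-\lambda\varphi_t\mathsf B_\lambda y,$$
$$P_1y=\Delta y+\tau^2y+\mathsf Ky_t,\qquad P_2y=\mathsf Sy_t-2\lambda\nabla\varphi\cdot\nabla y-\lambda(\Delta\varphi)y .$$
The matrix $\mathsf{SK}$ is skew, so $\mathsf Ky_t\cdot\mathsf Sy_t=0$. With subscripts for derivatives and summation over $i,j$, integration by parts gives
\begin{align*}
\iint P_1y\cdot P_2y={}&\iint\big(2\lambda\varphi_{ij}\,y_i\cdot y_j+2\lambda^3\varphi_{ij}\varphi_i\varphi_j|y|^2\big)-\iint\big(y_i\cdot\mathsf S_iy_t+\lambda\varphi_i\,\mathsf K_iy\cdot y_t\big)\\
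&+\iint\Big(\tfrac12y_i\cdot\mathsf S_ty_i-\tfrac12\tau^2y\cdot\mathsf S_ty+\lambda\varphi_i\,\mathsf K_ty\cdot y_i+\lambda(\Delta\varphi)_i\,y\cdot y_i\Big).
\end{align*}
In the next estimates, $c$ and $C$ do not depend on $\nu$ once $\lambda$ is large. The first integrand is at least $c\nu\tau^3|y|^2-C\tau|\nabla y|^2$. The third is $o(\tau|\nabla y|^2+\tau^3|y|^2)$ as $\lambda\to\infty$. For the second we use
\begin{equation}\label{yt}
|y_t|\le C\big(|P_2y|+\tau|\nabla y|+\tau^2|y|\big).
\end{equation}
It follows that
$$\iint|P_1y+P_2y|^2\ge\iint\Big(|P_1y|^2+\tfrac12|P_2y|^2+(c\nu-C)\tau^3|y|^2-C\tau|\nabla y|^2\Big).$$
Testing $P_1y$ against $\tau y$ and using \eqref{yt} again gives
$$\iint\tau|\nabla y|^2\le C\iint\big(\tau^3|y|^2+\tau^{-1}|P_1y|^2+\tau^{-1}|P_2y|^2\big).$$
Fix $\nu$ large. These inequalities and \eqref{yt} bound the left side of
\begin{equation}\label{carl}
\iint\big(\lambda^3|y|^2+\lambda|\nabla y|^2+\lambda^{-1}|y_t|^2\big)\le C\iint\big|e^{\lambda\varphi}(\mathsf B\partial_t+\Delta)e^{-\lambda\varphi}y\big|^2
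\end{equation}
by $C\iint|P_1y+P_2y|^2$. The remaining errors $C_\beta\lambda^2|y|^2$ and $C\lambda^{-6/5}|y_t|^2$ are absorbed for large $\lambda$. This proves \eqref{carl}.

Choose $\beta$ so that $\varphi<0$ outside the middle half of $I$. Let $\eta$ be a cut-off function that equals $1$ for $t$ in the middle half and $|x|\le r_1$, and vanishes near the ends of $I$ and near $|x|=r_1+1$. Apply \eqref{carl} to $y=e^{\lambda\varphi}\eta q$. The lower order terms are absorbed, and the derivatives of $\eta$ are supported where $\varphi\le r_1^{-\nu}$. Letting $\lambda\to\infty$ gives $q=0$ where $\varphi>r_1^{-\nu}$. So $q(t_0,x)=0$ for $|x|<r_1$, and $t_0,r_1$ are arbitrary.
\end{proof}

\noindent{\bf Proof of Proposition \ref{dense}.}
By Lemmas \ref{norris} and \ref{ball}, $q=0$ on $(0,1)\times O$. The principal part of $L(t)^*$ is $(I-v\times)\Delta$ with $v=\cR^Tu$. By \eqref{DS} and Lemma \ref{reg}, this $v$ satisfies the assumptions of Lemma \ref{UC}. Hence $q=0$ on $(0,1)$, and $p_1=0$ by continuity. \qed

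\section{Uniqueness and limiting behavior of invariant measures}

In Subsections 4.1 and 4.2 we assume \eqref{smooth} and (A).

\subsection{Contraction by a shift of the noise}
The next lemma replaces the compactness of the linearized flow. Its proof uses Ball's energy method \cite{Ball}.

\begin{lemma}\label{energy}
Let $u_{0,n}$ be bounded in $H^3$ and converge to $u_0$ in $L^2$. Let $r_n\downarrow0$, $h_n\to h$ in $\cH$, and $w_{0,n}\in H^1$ with $\|w_{0,n}\|\le1$ and $w_{0,n}\rightharpoonup w_0$ in $L^2$. Put
$$y_n=r_n^{-1}\big(S(u_{0,n}+r_nw_{0,n},W+r_nh_n)-S(u_{0,n},W)\big).$$
Then along a subsequence, almost surely, $y_n\rightharpoonup Jw_0+Ah$ and
\begin{equation}\label{limsup}
\limsup_n\|y_n\|^2\le\|Jw_0+Ah\|^2+e^{-2}(1-\|w_0\|^2).
\end{equation}
Moreover, almost surely, $\limsup_n\|Jv_n\|\le e^{-1}$ for all weakly null sequences $v_n$ in the unit ball of $L^2$.
\end{lemma}

\begin{proof}
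By \eqref{lip} and Lemma \ref{reg}, along a subsequence $u_n=u(\cdot,u_{0,n})\to u$ almost surely in $C([0,1];H^{5/2})$, and hence in $C([0,1];W^{1,\infty})$. Fix such a sample. Let $w_n(t)$ be the difference quotient at time $t$. By \eqref{diff}, it is bounded in $L^\infty(0,1;L^2)\cap L^2(0,1;H^1)$. We have
$$r_n^{-1}\big(F(u_n+r_nw_n)-F(u_n)\big)=DF(u_n)w_n+r_n\,\mathrm{div}(w_n\times\nabla w_n)+O(r_n|w_n|^2+r_n^2|w_n|^3).$$
The last two terms tend to zero in $L^2(0,1;H^{-3})$. By \eqref{DS} and the Aubin--Lions lemma, $w_n$ converges to the solution $w$ of \eqref{lin}, weakly in $L^2(0,1;H^1)$ and strongly in $L^2(0,1;L^2_{\rm loc})$. Also $w_n(1)\rightharpoonup w(1)$.

Multiply \eqref{diff} by $2r_n^{-2}e^{2t}$ and integrate. This gives
$$e^2\|w_n(1)\|^2+2\int_0^1e^{2t}\big(\|\nabla w_n\|^2+c_n\big)dt=\|w_{0,n}\|^2+I_n,$$
where $c_n$ is the cubic term and $I_n$ comes from the right side of \eqref{diff}. The limit $w$ satisfies the corresponding linearized identity. Since $\nabla u(t,x)\to0$ as $|x|\to\infty$, uniformly in $t$, the convergences above imply that $I_n$ tends to its counterpart for $w$. The integral on the left is lower semicontinuous, by weak convergence and Fatou's lemma. Subtracting the two identities proves \eqref{limsup}. The same pathwise argument applied to \eqref{lin}, with $h=0$, proves the last assertion.
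\end{proof}

Define
$$\sK_M(R)=\{u:\cE_M(u)\le R,\ \|u\|_3\le R\}.$$
The set $\sK_\infty(R)$ is compact in $H^1$. Every $L^2$-neighborhood of it contains $\sK_M(R)$ for large $M$. Indeed, a sequence $u_j\in\sK_{M_j}(R)$ with $M_j\to\infty$ has uniformly small tails, and so has a subsequence converging to a point of $\sK_\infty(R)$.

\begin{lemma}\label{step}
For all $R>0$ and $\eta\in(0,1)$ there are $M<\infty$, $\delta\in(0,1)$ and $C_*$ with the following property. Let $u\in\sK_M(R)$, $u'\in H^1$ and $r=\|u-u'\|\le\delta$. One can construct, measurably in $(u,u')$, Wiener processes $W,W'$ on $[0,1]$, events $\Omega_1,\Omega_2$, and a random variable $Y\in[0,C_*]$ such that
$$\PP(\Omega_1)\le\eta,\qquad\E Y\le\eta,\qquad\PP(\Omega_2)\le C_*r,$$
and, outside $\Omega_2$,
$$\|S(u',W')-S(u,W)\|\le\frac r2\exp\big(C_1\Psi(Z)1_{\Omega_1}+Y\big).$$
Here $Z$ belongs to the solution starting from $u$, and $C_1$ is the constant in \eqref{lip2}.
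\end{lemma}

\begin{proof}
Fix $u_0\in\sK_\infty(R)$. Let $\Pi_N\uparrow I$ be orthogonal projections of finite rank in $L^2$. By Lemma \ref{energy}, $\limsup_N\|J(I-\Pi_N)\|\le e^{-1}<2/5$. By Proposition \ref{dense}, $-J\Pi_N$ is a norm limit of operators $AK$, with $K:L^2\to\cH$ of finite rank. We may take $K$ from a fixed countable family. Hence Wiener space has a partition $E_0,\dots,E_m$, with $\PP(E_0)\le\eta/2$, and there are deterministic finite rank operators $K_j$ with
$$\|J+AK_j\|\le2/5\quad\text{on }E_j,\qquad1\le j\le m .$$
Put $K_0=0$, $h_j=K_j(u'-u)$ and $\beta=\log(e+\max_j\|K_j\|)$. For $j\ge1$,
\begin{equation}\label{half}
\PP\big(E_j\cap\{\|S(u',W+h_j)-S(u,W)\|>r/2\}\big)\longrightarrow0
\end{equation}
as $u,u'\to u_0$ in $L^2$ with $\|u\|_3\le R$. Indeed, any such sequence has a subsequence along which $(u'-u)/r$ converges weakly, and on $E_j$ the right side of \eqref{limsup} is at most $4/25$.

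Approximate the $1_{E_j}$ in $L^1(\PP)$ by Lipschitz functions $\chi_j\ge0$ of finitely many Wiener integrals, with $\sum_j\chi_j=1$. Given $W$, draw an index $\mathbf j$ with probabilities $\chi_j(W)$. Let $\Omega'$ be the event that either $W\notin E_{\mathbf j}$, or $\mathbf j\ge1$ and the event in \eqref{half} occurs for $j=\mathbf j$. For a good enough approximation, $\PP(\Omega')\le\eta/(2\beta)$ for all $u,u'$ as above in an $L^2$-neighborhood of $u_0$. Put $\Omega_1=E_0\cup\Omega'$ and $Y=\beta1_{\Omega'}$. By \eqref{lip2}, the required inequality holds with $W+h_{\mathbf j}$ in place of $W'$.

The law of $W+h_{\mathbf j}$ has the density
$$\sum_j\chi_j(W-h_j)\exp\Big(\int_0^1\dot h_j\cdot dW-\tfrac12\|h_j\|_\cH^2\Big)$$
with respect to Wiener measure. This differs from $1$ by $O(r)$ in $L^1(\PP)$. A maximal coupling gives a Wiener process $W'$ for which $\Omega_2=\{W'\ne W+h_{\mathbf j}\}$ has probability $O(r)$. The density is explicit, so the construction is measurable in $(u,u')$. Finally, cover $\sK_\infty(R)$ by finitely many of the neighborhoods, with their radii halved, and take $M$ large and $\delta$ small.
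\end{proof}

\subsection{Coupling of solutions}
Let $R,\eta$ be chosen below, and take $M,\delta,C_*$ from Lemma \ref{step}. Decrease $\delta$ so that $C_*\delta\le1/12$, and let $\delta_0\le\delta$.

An \emph{attempt} starts from $(u_0,u_0')\in\sB$. At an integer time $k$, use Lemma \ref{step} for the next unit interval if $u_k\in\sK_M(R)$. Otherwise use the same noise for both solutions. Put $r_k=\|u_k-u_k'\|$. The attempt ends at the first time $\varsigma=n\ge1$ at which $r_n>\delta e^{-n/2}$, or $\Omega_2$ has occurred in the last step. With respect to the joint filtration $\mathcal F_k$, each component is the Markov chain of \eqref{llb}.

\begin{lemma}\label{attempt}
One can choose $R,\eta,\delta_0$ so that, uniformly on $\sB$,
$$\PP(\varsigma=n)\le Ce^{-cn/\ell(n)},\qquad\PP(\varsigma<\infty)\le1/2 .$$
\end{lemma}

\begin{proof}
For this proof, continue with equal noises after $\varsigma$. Let $Z_k,\xi_k,Y_k$ be the variables of the step $[k,k+1]$, with $Y_k=0$ when Lemma \ref{step} is not used. Let $I_n$ be the set of $k<n$ for which $u_k\notin\sK_M(R)$ or $\Omega_1$ occurs. Put
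$$\Sigma_n=C_1\sum_{k\in I_n}\Psi(Z_k)+\sum_{k<n}Y_k .$$
Since $\log2-1/2>1/6$, Lemma \ref{step} and \eqref{lip2} give
\begin{equation}\label{fail}
\PP(\varsigma=n)\le C_*\delta e^{-(n-1)/2}+\PP\big(\Sigma_n>n/6+\log(\delta/\delta_0)\big).
\end{equation}
Call a sequence of events \emph{rare} if their probabilities are $O(e^{-cn/\ell(n)})$ for some $c>0$, uniformly on $\sB$. We show that $\{\Sigma_n>n/6\}$ is rare.

With $\xi_{-1}=e^{1/4}\cE(u_0)$, the definition of $Z$ gives
\begin{equation}\label{Zk}
Z_k\le\sum_{j=-1}^ke^{-(k-j)/4}\xi_j .
\end{equation}
The function $\Psi$ is increasing and convex, and $\Psi(2s)\le4\Psi(s)$. By Jensen's inequality, for any $T>0$,
\begin{equation}\label{jensen}
C_1\sum_{k\in I_n}\Psi(Z_k)\le C_2T|I_n|+C_2\sum_{j=-1}^{n-1}(\Psi(\xi_j)-T)_+,
\end{equation}
where $C_2$ depends only on $C_1$.

The event $\{\max_{0\le j<n}\xi_j>n\}$ is rare by Lemma \ref{lyap}. Put $X_j=(\Psi(\xi_j)-T)_+1_{\{\xi_j\le n\}}$ and $\theta=c_0/(2\ell(n))$. Then
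$$\E(e^{\theta X_j}\mid\mathcal F_j)\le1+\theta\,\E\big(X_je^{c_0(1+\xi_j)/2}\mid\mathcal F_j\big)\le1+\theta\epsilon_T,$$
where $\epsilon_T\to0$ as $T\to\infty$, uniformly in $M$ and $n$. By Chebyshev's inequality we can fix $T$, independently of $M$, so that the last term of \eqref{jensen} exceeds $n/18$ only on rare events. Fix $\eta$ with $6C_2T\eta\le1/18$ and $2\eta\le1/18$.

By \eqref{Zk} and Lemma \ref{lyap}, $\sum_{k<n}\cE(u_k)\le Cn$ outside rare events. So there is $R_1$ such that, outside rare events, $\cE(u_k)>R_1$ for at most $\eta n$ indices $k<n$. By Lemmas \ref{reg} and \ref{lyap}, choose $R$ such that
$$\PP(u_{k+1}\notin\sK_M(R)\mid\mathcal F_k)\le\eta\qquad\text{whenever }\cE(u_k)\le R_1 .$$
Both $R_1$ and $R$ are independent of $M$, so the choices are not circular. The Azuma--Hoeffding inequality now shows that $\{|I_n|>6\eta n\}$ and $\{\sum_{k<n}Y_k>2\eta n\}$ are rare. Hence $\{\Sigma_n>n/6\}$ is rare, with constants independent of $\delta_0$. This proves the first assertion.

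The first terms in \eqref{fail} sum to at most $1/4$. For fixed $n$, the second term tends to zero with $\delta_0$, uniformly on $\sB$. The second assertion follows by dominated convergence.
\end{proof}

\subsection{Convergence to the invariant measure}
We can now prove the two theorems.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
(i). Let $u_0,u_0'\in H^1$ and $N_0=1+\cE(u_0)+\cE(u_0')$. Use equal noises until the pair enters $\sB$, make an attempt, and repeat whenever the attempt ends. The function $\omega(n)=n/\ell(n)$ is increasing and subadditive. Let $\tau$ be the return time to $\sB$ after an attempt has ended. By Lemmas \ref{rec} and \ref{attempt}, \eqref{drift} and the Cauchy--Schwarz inequality, for small $c$,
$$\sup_\sB\E\big(e^{c\omega(\varsigma+\tau)};\,\varsigma<\infty\big)\le C\sum_ne^{c\omega(n)}\sup_\sB\PP(\varsigma=n)^{1/2}<\infty .$$
Since $\PP(\varsigma<\infty)\le1/2$, H\"older's inequality makes the left side at most $3/4$ for a smaller $c$. Let $\tau_*$ be the starting time of the attempt that never ends. Summing over the number of earlier attempts gives $\E e^{c\omega(\tau_*)}\le CN_0$. Therefore
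$$\PP(r_n>e^{-n/4})\le\PP(\tau_*>n/2)\le CN_0e^{-c\omega(n)} .$$

To pass to $H^1$, use \eqref{H2} on $[n-1,n]$ for $n\ge2$, together with \eqref{Zk} and Lemma \ref{lyap}:
$$\PP(\|u_n\|_2^2>e^{n/4})\le\PP(C\Psi(Z_{n-1})>n/8)+CN_0e^{-n/8}\le CN_0e^{-c\omega(n)} .$$
The same holds for $u_n'$. Since $\|w\|_1^2\le C\|w\|\|w\|_2$, we obtain
$$|\E\varphi(u(n,u_0))-\E\varphi(u(n,u_0'))|\le CN_0e^{-c\omega(n)} .$$
Integrate in $u_0'$ against an invariant measure, which exists by Proposition \ref{known} and satisfies \eqref{drift}. This gives \eqref{rate} at integer times, and hence uniqueness. The Markov property and \eqref{drift} extend \eqref{rate} to all $t$.

(ii). Suppose $(u,g)=0$ for $\mu^\varepsilon$-almost every $u$. By invariance and Lemma \ref{reg}, there is $u_0\in H^3$ with $(S(u_0,W),g)=0$ almost surely. The same holds with $W$ replaced by $W+h$, for each $h\in\cH$. Lemma \ref{energy} gives $(Ah,g)=0$ almost surely for a countable dense set of $h$. By Proposition \ref{dense}, $g=0$.

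(iii). For $\varepsilon=0$ we have $\|u(t)\|\le e^{-t}\|u_0\|$, so $\delta_0$ is the only invariant measure. Let $\varepsilon_n\to\varepsilon$. Tightness and invariance of limits were proved in \cite{HQW,QHW}; in our setting they follow quickly. By \eqref{drift} and Lemma \ref{reg}, $\mu^{\varepsilon_n}(\sK_\infty(R))\to1$ as $R\to\infty$, uniformly in $n$. So the sequence is tight in $H^1$.

Solutions with intensities $\varepsilon_n$ and $\varepsilon$ satisfy \eqref{diff}, with $h=0$, up to drift and diffusion terms of size $O(|\varepsilon_n-\varepsilon|(1+\|u\|^2+\|u'\|^2))$. Their difference therefore tends to zero in probability in $L^2$, uniformly for common initial data in bounded sets of $H^1$. Testing with bounded $L^2$-Lipschitz functions shows that every limit point of $\mu^{\varepsilon_n}$ is invariant for the intensity $\varepsilon$. By uniqueness it equals $\mu^\varepsilon$. \qed

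\medskip
\noindent{\bf Proof of Theorem \ref{sharp}.}
(i). Under (a), some $f_k$ is nonzero, and $|f_k|^2$ is not constant because it is integrable. A symmetry on an open set extends to $\R^d$ by analyticity. So (a) implies (b), and (b) implies (c) by Theorem \ref{main}.

Suppose $(Q,\sigma)$ is a symmetry on $\R^d$. By pathwise uniqueness, the solution starting from $0$ stays in the proper closed subspace $\{u:u\circ\sigma=Qu\}$. Its time averaged laws are tight in $H^1$, by \eqref{drift} and Lemma \ref{reg}. Any limit is an invariant measure concentrated on this subspace. Hence (c) fails.

(iii). Write $P(x)=(1,1+x_1,x_2)$ and $B_r=\{|x|<r\}$. The function $f_1$ is analytic and nonzero on $B_r$, and vanishes elsewhere. A symmetry on an open subset of $B_r$ extends by analyticity to $B_r\cap\sigma^{-1}B_r$. If the two balls differed, $f_1$ would vanish at a boundary point of this intersection inside $B_r$. So $\sigma\in O(d)$ and $P\circ\sigma=QP$. Since $|P|^2=2+2x_1+|x|^2$, the map $\sigma$ fixes $x_1$. If $\sigma=\mathrm{id}$, then $Q=I$. Otherwise $\sigma$ reverses $x_2$, which forces $\det Q=-1$. So no symmetry exists, and (A) holds.

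(ii). Let $g=e^{-|x|^2}P$. A symmetry of $g$ must fix the origin, as one sees from the decay at infinity. So $g$ has none, by the argument just given. For $\phi\in C_c^\infty$ and $s>0$, a global symmetry of $\phi+sg$ would be a symmetry of $g$ near infinity, and hence everywhere. The heat semigroup is injective and commutes with symmetries. Therefore the analytic functions $e^{t\Delta}(\phi+sg)$, $s,t>0$, have no symmetry on any open set. They are dense in $H^\infty$.

Fix a rational ball and a compact set of pairs $(Q,\sigma)$ not containing the identity. The functions having one of these pairs as a symmetry on this ball form a closed subset of $H^\infty$, which is nowhere dense by the above. Countably many such sets cover all functions with a local symmetry. Every $f_1$ outside their union yields (A). \qed

\begin{thebibliography}{99}
\bibitem{Ball} J. M. Ball, Global attractors for damped semilinear wave equations, Discrete Contin. Dyn. Syst. 10 (2004).
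\bibitem{BGL} Z. Brze\'zniak, B. Goldys and K. N. Le, Existence of a unique solution and invariant measures for the stochastic Landau--Lifshitz--Bloch equation, J. Differential Equations 269 (2020).
\bibitem{CXZ} Y. Chen, S. Xiang and Z. Zhang, Exponential mixing for nonlinear Schr\"odinger equations perturbed by bounded degenerate noise, arXiv:2604.05911.
\bibitem{Eva} R. F. L. Evans et al., Stochastic form of the Landau--Lifshitz--Bloch equation, Phys. Rev. B 85 (2012), 014433.
\bibitem{Gar} D. A. Garanin, Fokker--Planck and Landau--Lifshitz--Bloch equations for classical ferromagnets, Phys. Rev. B 55 (1997).
\bibitem{HM1} M. Hairer and J. C. Mattingly, Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing, Ann. of Math. 164 (2006).
\bibitem{HM2} M. Hairer and J. C. Mattingly, A theory of hypoellipticity and unique ergodicity for semilinear stochastic PDEs, Electron. J. Probab. 16 (2011).
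\bibitem{HQW} D. Huang, Z. Qiu and B. Wang, Invariant measures and their limiting behavior of the Landau--Lifshitz--Bloch equation in unbounded domains, arXiv:2410.02436.
\bibitem{JJW} S. Jiang, Q. Ju and H. Wang, Martingale weak solutions of the stochastic Landau--Lifshitz--Bloch equation, J. Differential Equations 266 (2019).
\bibitem{JK} V. Jurdjevic and I. Kupka, Polynomial control systems, Math. Ann. 272 (1985).
\bibitem{KT} H. Koch and D. Tataru, Carleman estimates and unique continuation for second order parabolic equations with nonsmooth coefficients, Comm. Partial Differential Equations 34 (2009).
\bibitem{KNS} S. Kuksin, V. Nersesyan and A. Shirikyan, Exponential mixing for a class of dissipative PDEs with bounded degenerate noise, Geom. Funct. Anal. 30 (2020).
\bibitem{Le} K. N. Le, Weak solutions of the Landau--Lifshitz--Bloch equation, J. Differential Equations 261 (2016).
\bibitem{LLS} R. Liu, K. Lu and L. Shi, Polynomial mixing for the 3D damped cubic nonlinear Schr\"odinger equation with degenerate noise, arXiv:2609.08645.
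\bibitem{LXZ1} Z. Liu, S. Xiang and Z. Zhang, Exponential mixing for the stochastic Allen--Cahn equation with localized white noise, arXiv:2605.06009.
\bibitem{LXZ2} Z. Liu, S. Xiang and Z. Zhang, Exponential mixing for the stochastic Navier--Stokes equation with localized noise, arXiv:2608.28964.
\bibitem{MP} J. C. Mattingly and \'E. Pardoux, Malliavin calculus for the stochastic 2D Navier--Stokes equation, Comm. Pure Appl. Math. 59 (2006).
\bibitem{MT} S. Meyn and R. L. Tweedie, Markov Chains and Stochastic Stability, 2nd ed., Cambridge University Press, 2009.
\bibitem{Ner} V. Nersesyan, Ergodicity for the randomly forced Navier--Stokes system in a two-dimensional unbounded domain, Ann. Henri Poincar\'e 23 (2022).
\bibitem{NZ1} V. Nersesyan and M. Zhao, Exponential mixing for the white-forced complex Ginzburg--Landau equation in the whole space, arXiv:2308.04918.
\bibitem{NZ2} V. Nersesyan and M. Zhao, Polynomial mixing for the white-forced Navier--Stokes system in the whole space, arXiv:2410.15727.
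\bibitem{QHW} Z. Qiu, D. Huang and B. Wang, Stability of invariant measures of the stochastic Landau--Lifshitz--Bloch equation with vanishing noise, arXiv:2604.11412.
\bibitem{Soe} A. L. Soenjaya, Strong convergence of finite element schemes for the stochastic Landau--Lifshitz--Bloch equation, arXiv:2602.18021.
\end{thebibliography}
\end{document}
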